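\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbf P}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}

\begin{document}

\noindent
{\Large\bfseries The Probability That All Eigenvalues are Real for\\
Products of General Smooth Random Matrices}

\vspace{2em}

\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract}
The probability $p$ that a product of $m$ real $N\times N$ random matrices has only real eigenvalues is estimated from both sides, with $N$ and $m$ both large. It is assumed only that the joint density of the factors is semi-log-convex and that their norms are bounded in mean square with high probability. The factors need not be independent, identically distributed or isotropic, and any sequence of contractions with Gaussian noise added is allowed. We prove that $-\log p$ has order $N^2/m$ for $C\sqrt N\le m\le N$, and lies between $cNe^{-Cm/N}$ and $CNe^{-cm/N}$ for $m\ge N$. The spectrum therefore always becomes real when $m$ is of order $N\log N$. For contractions with weak noise of strength $\sigma$, the number of factors needed in the worst case is $(4+o(1))\sigma^{-2}N\log N$.

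\section{Introduction}

Let $p_{N,k}^X$ be the probability that a real $N\times N$ random matrix $X$ has exactly $k$ real eigenvalues. For a standard Gaussian matrix, Edelman \cite{Ed} found $p_{N,N}^X=2^{-N(N-1)/4}$, so a real spectrum is extremely rare. Multiplication reverses this. Lakshminarayan \cite{La} observed numerically that for a product $P_m$ of $m$ independent Gaussian matrices of fixed size, $p_{N,N}^{P_m}$ approaches $1$ as $m$ grows. Forrester \cite{Fo} proved this from a determinant of Meijer G-functions, and Forrester and Kumar \cite{FK} obtained the corresponding determinant and limit for truncated orthogonal matrices.

Simulations suggest that the effect is general \cite{HJL}. For fixed $N$ it has been proved for isotropic factors \cite{NKR} and for entries whose law has an atom \cite{TRR}. It is closely tied to simplicity of the Lyapunov spectrum \cite{GR,GM}. Still in fixed dimension, gaps between singular values have been established for arbitrary bounded sequences of matrices perturbed by noise \cite{AFGQ,BDQ}.

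Results on real eigenvalues of products with $N\to\infty$ have relied on integrable structure. The mean number of real eigenvalues for fixed $m$ was found in \cite{Si} for Gaussian factors and in \cite{LMS} for truncations. Closest to the present work, Akemann and Byun \cite{AB} showed that for $m=\alpha N$ Gaussian factors the fraction of non-real eigenvalues has a limit, which decays like $\alpha^{-3/2}e^{-\alpha/8}$ as $\alpha\to\infty$. This leaves a basic question. How many factors does a large matrix need before its spectrum is real, and does the answer depend on the ensemble being exactly solvable?

We show that, up to constants, there is a single answer for a wide class of ensembles:
\[
-\log p_{N,N}^{P_m}\asymp \frac{N^2}{m}\quad (C\sqrt N\le m\le N),\qquad
-\log p_{N,N}^{P_m}\asymp N e^{-\Theta(m/N)}\quad (m\ge N).
\]
The class contains matrices with independent smoothly distributed entries, and also $A_t+{}$Gaussian noise for arbitrary bounded $A_1,\dots,A_m$. No choice of the $A_t$ can delay the transition beyond order $N\log N$, or bring it forward from that order.

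No formula for $p_{N,N}^{P_m}$ is available in this generality. We instead deform all the factors slightly so that two eigenvalues move and the other $N-2$ stay exactly fixed, and compare probabilities before and after, as in the switching method of combinatorics. The coordinates come from the Schur decomposition for products \cite{ARRS,Fo}. Varying a two-dimensional block along a sequence of subspaces is also the mechanism in \cite{BDQ}. To pass between real and complex pairs we insert rotations and complexify the angle, a device of Herman \cite{He} and of Avila and Bochi \cite{AvB}.

The main theorem and the deformations are set out in Section \ref{S2}. The theorem is proved in Section \ref{S3}. Section \ref{S4} treats particular ensembles, and shows that the explicit constant in the theorem is optimal for weak noise.

\section{The probability $p_{N,N}^{P_m}$ for semi-log-convex ensembles}\label{S2}

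\subsection{The main result}

Let $X_1,\dots,X_m$ be real $N\times N$ random matrices with a positive joint density $\rho$, and put $P_m=X_m\cdots X_1$. Write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms. Fix $\kappa,b>0$ and $K\ge1$, and assume:
\begin{itemize}
\item[(A)] the function $\log\rho+\frac12\kappa N\sum_t\|X_t\|_F^2$ is convex;
\item[(B)] the event $\cB=\{\sum_t\|X_t\|^2\le K^2m\}$ has probability at least $1-e^{-bNm}$.
\end{itemize}
Let $J$ be the number of conjugate pairs of non-real eigenvalues of $P_m$, and set
\[
p=p_{N,N}^{P_m}=\Pr(J=0),\qquad \Lambda=(\kappa K^2+1)N .
\]

\begin{thm}\label{main}
There are $c,C>0$, depending only on $\kappa,K,b$, such that for $N\ge C$,
\begin{align}
cN^2/m&\le-\log p\le CN^2/m && (C\sqrt N\le m\le N),\label{m1}\\
cNe^{-Cm/N}&\le-\log p\le CNe^{-cm/N} && (m\ge N).\label{m2}
\end{align}
Moreover, for every $m$,
\begin{equation}\label{m3}
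1-p\le \E J\le CN\exp\Big(-\frac{m}{4\Lambda+1}\Big).
\end{equation}
In particular, as $N\to\infty$ we have $p\to0$ if $C\sqrt N\le m\le cN\log N$, and $p\to1$ if $m\ge(4+\epsilon)\Lambda\log N$ with $\epsilon>0$ fixed.
\end{thm}

\begin{remark}
The constants on the two sides of \eqref{m1} and \eqref{m2} are not claimed to agree. Discrete entries, and the range $m<C\sqrt N$ of \eqref{m1}, are not covered.
\end{remark}

From now on $N$ is large, $m\ge\sqrt N$, and $\chi=1+N/m$. The constants $c,C$ may change from line to line. They depend on $\kappa,K,b$ and on any parameter declared fixed. Assumption (A) enters through Jensen's inequality: if a tuple $\mathbf X'$ is random with mean $\mathbf X$, then
\begin{equation}\label{jensen}
\E\log\rho(\mathbf X')\ge\log\rho(\mathbf X)-\tfrac12\kappa N\,\E\sum_t\|X_t'-X_t\|_F^2 .
\end{equation}

\subsection{Moving two eigenvalues}

A \emph{state} $\omega$ is a tuple $(X_1,\dots,X_m)$ together with a marked pair $\mu_1,\mu_2$ of eigenvalues of $P_m$. The pair is either real and of equal sign (a \emph{real state}) or complex conjugate (a \emph{complex state}). Null sets, such as those with a zero or repeated eigenvalue, are ignored. Call the unmarked eigenvalues $\lambda_1,\dots,\lambda_{N-2}$, and write
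\[
x_j=\log|\lambda_j|,\qquad \log|\mu_{1,2}|=x\pm s\quad(s\ge0),\qquad \tau=(\mu_1+\mu_2)e^{-x}.
\]
Real states have $|\tau|=2\cosh s$. Complex states have $|\tau|<2$ and $s=0$. For $F\ge0$, let $\PP[F]$ be the expectation of the sum of $F$ over all markings. We write $\PP[F;\mathcal E]$ when the sum is restricted to a set $\mathcal E$.

Let $U_0$ be the invariant plane of the marked pair, and put $U_t=X_tU_{t-1}$, so that $U_m=U_0$. Choose orthogonal matrices $O_t$, with $O_m=O_0$, whose first two columns span $U_t$. Then
\[
O_t^TX_tO_{t-1}=\begin{bmatrix}g_t&B_t\\0&Y_t\end{bmatrix},
\]
where $g=g_m\cdots g_1$ has eigenvalues $\mu_1,\mu_2$ and $Y=Y_m\cdots Y_1$ has eigenvalues $\lambda_j$. For a real state we may take each $g_t$ upper triangular, with diagonal $(a_t,d_t)$, so that $\mu_1=\prod a_t$ and $\mu_2=\prod d_t$. Put $G(\omega)=(2m)^{-1}\sum_t\|g_t\|_F^2$. On $\cB$ we have $G\le K^2$.

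\begin{prop}\label{jac}
Let $d\omega$ be the product of the invariant measures of the planes $U_t$, suitably normalised, and Lebesgue measure in the blocks $g_t,B_t,Y_t$. Then
\[
d\PP=\rho\,W\,d\omega,\qquad W=\prod_{j=1}^{N-2}|\mu_1-\lambda_j|\,|\mu_2-\lambda_j| .
\]
On real states, $d\omega$ equals $|\mu_1-\mu_2|$ times a product of invariant measures on the frames and Lebesgue measure in the triangular coordinates. Both statements also hold for marked real pairs of opposite sign.
\end{prop}

\begin{proof}
Parametrise a variation of $U_t$ by $\nu_t\in\mathbb R^{(N-2)\times2}$. The lower left block of $O_t^T\,dX_t\,O_{t-1}$ is $\nu_tg_t-Y_t\nu_{t-1}$. The other blocks are $dg_t,dB_t,dY_t$ plus terms in the $\nu$'s. The Jacobian is thus that of the cyclic system $(\nu_t)\mapsto(\nu_tg_t-Y_t\nu_{t-1})$. Eliminating $\nu_1,\dots,\nu_{m-1}$ gives $|\det g|^{N-2}$ times the absolute determinant of $\nu\mapsto\nu-Y\nu g^{-1}$, and this equals $W$. The area formula gives the first claim. The same calculation for an invariant line of $g$ gives the second.
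\end{proof}

It is convenient to replace $W$ by a weight without zeros. Define
\[
\varphi(\xi)=\sum_j\max(\xi,x_j),\qquad n(\xi)=\sum_je^{-|\xi-x_j|},
\]
\[
\Phi(\omega)=\varphi(x+s)+\varphi(x-s),\qquad n(\omega)=n(x+s)+n(x-s),\qquad q=\rho\,e^{\Phi}.
\]
The function $\varphi$ is convex with slopes in $[0,N-2]$, and $\log n(\xi)$ is $1$-Lipschitz. On real states put $d'\omega=d\omega/\sinh s$. Finally, let $d\QQ=q\,d\omega$ and $d\QQ'=q\,d'\omega$.

We use two deformations. Both fix $O_t,B_t,Y_t$, and hence all unmarked eigenvalues.

\emph{Conformal deformation.} Orient $U_0$, each orientation having weight $\frac12$, and carry the orientation along the $U_t$. This is consistent because $\det g>0$. Regard $\zeta\in\mathbb C\setminus\{0\}$ as a $2\times2$ real matrix, and let $\omega\cdot\zeta$ be obtained by replacing every $g_t$ by $g_t\zeta$. This adds $m\log|\zeta|$ to $x$, and has Jacobian $|\zeta|^{4m}$ for $d\omega$. We write
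\[
R_\theta\omega=\omega\cdot(1+i\tan\theta).
\]

\emph{Separation.} For a real state, let $S_u\omega$ be obtained by replacing $(a_t,d_t)$ by $((1+h)a_t,(1-h)d_t)$, where $h=\tanh(u/m)$. This takes $(x,s)$ to $(x-\delta(u),|s+u|)$, where $\delta(u)=m\log\cosh(u/m)$. Since $|\mu_1-\mu_2|=2e^x\sinh s$, its Jacobian for $d'\omega$ is $e^{-3\delta(u)}$. The map is at most two-to-one, so
\begin{equation}\label{Sint}
\int e^{-3\delta(u)}F(S_u\omega)\,d'\omega\le2\int F\,d'\omega .
\end{equation}

\begin{prop}\label{conv}
Let $G(\omega)\le4K^2$, and let $\alpha_1,\alpha_2>0$ have sum $1$.

\smallskip
\noindent{\rm(i)} We have $\rho W\le e^{n}q$, and
\[
q(\omega)\le e^{C(\chi+n(\omega))}\int_{-1}^1(\rho W)\big(\omega\cdot(1+v/m)\big)\,dv .
\]
{\rm(ii)} If $\omega$ is real and $\sum_i\alpha_i\tanh(u_i/m)=0$, then
\[
\sum_i\alpha_i\log\big(e^{-3\delta(u_i)}q(S_{u_i}\omega)\big)\ge\log q(\omega)-(\kappa G+1)Nm\sum_i\alpha_i\sinh^2(u_i/m).
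\]
When $u_{1,2}=\pm u$ with $u>0$, one may add $\Gamma=\sum_j\big(u-s-|x_j-x+\delta(u)|\big)_+$ to the right side.

\smallskip
\noindent{\rm(iii)} Fix $A$. If $s\le1$, $|\theta_i|\le A/m$ and $\sum_i\alpha_i\tan\theta_i=0$, then
\[
\sum_i\alpha_i\log q(R_{\theta_i}\omega)\ge\log q(\omega)-C(\chi+n(\omega)).
\]
\end{prop}

\begin{proof}
(i) The first bound follows from $|\mu-\lambda|\le|\mu|+|\lambda|$. For the second, take $v$ uniform and $\Delta=m\log(1+v/m)$. This variable is bounded, has a bounded density, and has mean $O(1/m)$. Hence
\[
\E\log|e^{\xi+\Delta}-e^{x_j}|\ge\max(\xi,x_j)-C/m-Ce^{-|\xi-x_j|}.
\]
Summing gives $\E\log W(\omega\cdot(1+v/m))\ge\Phi-C(\chi+n)$. Add \eqref{jensen}, whose error is $O(N/m)$, and exponentiate.

(ii) The error in \eqref{jensen} is at most $\kappa GNm\sum\alpha_i\sinh^2(u_i/m)$. The two marked log-moduli change by $m\log(1\pm h_i)$. Both mean changes are nonpositive, and their sum is $-2\sum\alpha_i\delta(u_i)$. By convexity the mean of $\Phi$ falls by at most $2(N-2)\sum\alpha_i\delta(u_i)$. Now use $2\delta(u)\le m\sinh^2(u/m)$. The extra term $\Gamma$ comes from the identity
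\[
\tfrac12\big(\varphi(\xi+u)+\varphi(\xi-u)\big)=\varphi(\xi)+\tfrac12\sum_j(u-|\xi-x_j|)_+ ,
\]
applied at $\xi=x\pm s-\delta(u)$.

(iii) The error in \eqref{jensen} is $O(N/m)$. Since $R_\theta$ does not decrease $x$, we have $\Phi(R_\theta\omega)\ge2\varphi(x)\ge\Phi(\omega)-Cn(\omega)$.
\end{proof}

\subsection{Passing between real and complex pairs}

Write $\tau(\theta)=\tau(R_\theta\omega)$. This is a trigonometric polynomial in $\theta$, and it may oscillate arbitrarily fast, since the $g_t$ are arbitrary. The next result says that it is well behaved on its own natural scale.

\begin{prop}\label{rot}
To each state with $s\le1$ one can assign $r=r(\omega)\in(0,2/m]$ with the following properties. Here $c$ and $C$ are absolute constants.

\smallskip
\noindent{\rm(a)} Fix $A$. Then $s(R_\theta\omega)\le C_A$ for $|\theta|\le Ar$, and for all $F\ge0$,
\[
\int_{s\le1}\frac1r\int_{-Ar}^{Ar}F(R_\theta\omega)\,d\theta\,(d\omega+d'\omega)\le C_A\int F\,d\omega .
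\]
{\rm(b)} If $\omega$ is real, then $R_\theta\omega$ is complex for all $\theta$ in some interval of length $cr$ inside $[-Cr,Cr]$.

\smallskip
\noindent{\rm(c)} For almost every complex $\omega$, the function $(1_{0<s\le1}/\sinh s)(R_\theta\omega)$ has integral at least $cr$ over each of $(-Cr,0)$ and $(0,Cr)$.

\smallskip
\noindent{\rm(d)} Let $0<\eta<\frac12$, $0<y\le y_0(\eta)$ and $2\le\tau(\omega)\le2+y^2$. There is a real $z$ with $cy^2\le|z|\le Cy$ such that, for $1\le v\le2$,
\[
200y^2\le2-\tau(rzv)\le Cy^2,\qquad -Cy^2/\eta\le2-\tau(-rzv/\eta)\le Cy^2/\eta^2 .
\]
\end{prop}

\begin{proof}
For an entire function $f$, write $f=w+w^{-1}$ with $|w|\ge1$ and put $L_f=\log|w|$. This is continuous and subharmonic, and it is positive and harmonic where $f\notin[-2,2]$. For real $\theta$ we have $L_\tau(\theta)=s(R_\theta\omega)$.

The $g_t$ act as isometries of the Poincar\'e disc. With a suitable orientation, rotation by $\theta$ acts as multiplication by $e^{2i\theta}$. For $\operatorname{Im}\theta>0$ this contracts the metric by a factor at most $e^{-2\operatorname{Im}\theta}$. The composite map therefore has a fixed point whose multiplier $w^{-2}$ has modulus at most $e^{-2m\operatorname{Im}\theta}$. So
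\[
L_\tau(\theta)\ge m\,|\operatorname{Im}\theta| .
\]
Let $r$ be the least positive number with $L_\tau(ir)=2$. Then $r\le2/m$, and $f(z)=\tau(rz)$ belongs to the family
\[
\cF=\{f\text{ real entire}:\ f^{-1}([-2,2])\subset\mathbb R,\ L_f(0)\le1,\ L_f(i)=2\}.
\]

\emph{The family $\cF$ is compact.} As $L=L_f$ is positive and harmonic in the upper half plane, for $T,v>0$ we have
\[
\int_{\mathbb R}\frac{T\,L(a+iv)}{T^2+a^2}\,da\le\pi L(i(T+v))\le\pi(1+v/T)L(iT).
\]
By symmetry and the sub-mean value inequality,
\begin{equation}\label{maxL}
\max_{|z|\le T}L(z)\le C\,L(iT).
\end{equation}
Since $L(iT)\le2T$ for $T\ge1$, the family is locally bounded. A limit function has $L(i)=2$, so its $L$ is still positive off the real line. Thus $\cF$ is closed.

Members of $\cF$ are nonconstant. Because $f^{-1}([-2,2])$ is real, the local form of an analytic map shows two things. First, $f'\ne0$ wherever $-2<f<2$. Second,
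\begin{equation}\label{edge}
f(z)=\pm2\quad\Longrightarrow\quad f'(z)\ne0\ \text{ or }\ \pm f''(z)<0 .
\end{equation}

(a) The bound on $s$ follows from compactness. We also have, uniformly in $\cF$,
\begin{equation}\label{sing}
\int_{|z|\le A,\ |f|>2}\frac{dz}{\sqrt{f^2-4}}\le C_A .
\end{equation}
Indeed, by \eqref{edge} and compactness it suffices to treat intervals on which $|f'|\ge c_A$, and intervals $(a,a')$ on which $|f|>2$ and $|f|''\le-c_A$. The first case is clear. In the second, $|f(z)|-2\ge\frac12c_A(z-a)(a'-z)$.

In the integral of (a), substitute $\omega'=R_\theta\omega$ for each $\theta$. The Jacobian is at least $1$, and $r,s$ are unchanged by positive dilations. So it suffices to bound
\[
\int_\Theta \frac{1+1_{s>0}/\sinh s}{r}\,d\theta,\qquad \Theta=\{\theta:\ s\le1,\ |\theta|\le Ar\},
\]
where $r$ and $s$ are evaluated at $\omega'\cdot e^{-i\theta}$. Choose $\theta_*\in\Theta$ whose value $r_*$ is at least half the supremum of $r$ on $\Theta$. Then $\Theta$ lies within $3Ar_*$ of $\theta_*$. The functions $L_f$ are equicontinuous on compact sets, so $r\ge c_Ar_*$ on $\Theta$. The bound now follows from \eqref{sing} at $\theta_*$, because $2\sinh s=\sqrt{\tau^2-4}$.

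(b) By Picard's theorem each $f\in\cF$ takes a value in $(-1,1)$, necessarily at a real point. Apply compactness.

(c) Let $z$ be real with $|z|\ge1$. By \eqref{maxL}, $L(i|z|)\ge c$. Harnack's inequality then gives $L(z+iv)\ge cv/|z|$ for $0<v\le|z|$. If $|f(z)|<2$, letting $v\to0$ yields $|f'|/\sqrt{4-f^2}\ge c/|z|$. The left side has integral at most $\pi$ over the component of $\{|f|<2\}$ containing $0$, as $f$ is monotone there. Both ends of this component therefore lie in $[-C,C]$.

At an end $\beta$ we have $f'(\beta)\ne0$ for almost every state. To see this, note that the rotated product is scalar for some $\theta$ only on a null set. Otherwise, after normalising its determinant, it equals $\pm(I+\mathsf N)$ at $\beta$, with $\mathsf N\ne0$ nilpotent. Then $\pm\tau'$ is a sum of terms $\operatorname{tr}(\mathsf N_t\mathsf J)$, where $\mathsf J$ is rotation by $\pi/2$ and the $\mathsf N_t$ are conjugates of $\mathsf N$ by matrices of positive determinant. These terms are nonzero and have one sign.

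Put $a=|f'(\beta)|$. Since $f'$ and $f''$ are locally bounded on $\cF$, at distance $v\le ca$ beyond $\beta$ we have $av/2\le|f|-2\le3av/2\le1$. There $0<s\le1$, and $\int_0^{ca}(av)^{-1/2}dv$ is a positive constant. This proves (c).

(d) By \eqref{edge} and compactness, for small $y$ either $|f'(0)|\ge c$, or $f''\le-c$ on $[-c,c]$. Choose $z$ with $zf'(0)\le0$ and $|zf'(0)|+z^2=A'y^2$, where $A'$ is a large absolute constant. In the first case $z=O(y^2)$ and the quadratic Taylor terms are negligible. In the second they are negative and comparable to the square of the argument. Either way the stated bounds follow.
\end{proof}

Choose $\theta_1<0<\theta_2$ at random, with densities proportional to the function in (c), and apply Proposition \ref{conv}(iii). For almost every complex state with $G\le K^2$ this gives
\begin{equation}\label{toreal}
q(\omega)\le\frac{e^{C(\chi+n(\omega))}}{r}\int_{-Cr}^{Cr}\Big(\frac{q\,1_{0<s\le1}}{\sinh s}\Big)(R_\theta\omega)\,d\theta .
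\end{equation}
In this range $R_\theta$ changes $x$ by $O(1/m)$, and $G$ by a factor $1+O(m^{-2})$.

\section{Estimates for the probability}\label{S3}

\subsection{Repulsion of the moduli}

Let $\xi_1\ge\dots\ge\xi_N$ be the log-moduli of all the eigenvalues. Put $n_i=\sum_{l\ne i}e^{-|\xi_i-\xi_l|}$, and let $M_k$ be the number of $\xi_i$ in $[k,k+1)$. For a state, let $M$ be the number of $j$ with $|x_j-x|\le1$.

\begin{prop}\label{rep}
There are constants $B,u_0\ge1$ such that $Z=\sum_{k:M_k\ge1}e^{BM_k}$ satisfies $\sum_ie^{n_i}\le2Z$ and, for $u_0\le u\le m/10$,
\[
\PP\big[e^{uM/2};\,s\le1,\ \cB\big]\le\exp\Big(C\chi-u+(1+Cm^{-2})\Lambda m\sinh^2\frac um\Big)\,\E Z .
\]
\end{prop}

\begin{proof}
Use $\rho W\le e^nq$, and on complex states use \eqref{toreal} and Proposition \ref{rot}(a). The left side is then at most
\begin{equation}\label{r1}
e^{C\chi}\,\QQ'\big[e^{uM'/2+C_1n};\,s\le1,\ G\le(1+Cm^{-2})K^2\big],
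\end{equation}
where $M'$ counts the $j$ with $|x_j-x|\le2$.

For such a real state let $\omega_\pm=S_{\pm u}\omega$. Then $s_\pm=s(\omega_\pm)\in[u-1,u+1]$ and $\delta=\delta(u)\le u/20$. Let $I$ count the $x_j$ lying between the two marked log-moduli. We claim that for large $u_0$, and for either sign,
\begin{equation}\label{r2}
\Gamma\ge uM'(\omega)/2+C_1n(\omega)+I(\omega_\pm)-2e^4\,n(\omega_\pm).
\end{equation}
We check this for each $j$ separately. Put $d=|x_j-x+\delta|$. The index $j$ contributes at least $(u-1-d)_+$ to $\Gamma$, and at most $2eC_1e^{-|x_j-x|}$ to $C_1n(\omega)$.
\begin{itemize}
\item If $|x_j-x|\le u/4$, the left side receives at least $0.7u-1$, and the right at most $u/2+2eC_1+1$.
\item If $|x_j-x|>u/4$ and $d\le u-3$, the left side receives at least $2$, and the right at most $2$.
\item If $d>u-3$, then $j$ is not counted by $M'$, and it contributes at least $e^{-|d-s_\pm|}\ge e^{u-d-7}$ to $n(\omega_\pm)$. This exceeds its contribution to $C_1n(\omega)$. If $j$ is counted by $I(\omega_\pm)$, then also $|d-s_\pm|\le4$.
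\end{itemize}
This proves \eqref{r2}.

Now apply Proposition \ref{conv}(ii), \eqref{r2} and \eqref{Sint}, and note that $d'\omega\le Ce^{-u}d\omega$ where $s\ge u-1$. Then return to $\PP$ by Proposition \ref{conv}(i). The dilation used there changes $n$ by a bounded factor and $I$ by $O(n)$. We find that \eqref{r1} is at most
\[
\exp\Big(C\chi-u+(1+Cm^{-2})\Lambda m\sinh^2\frac um\Big)\,\PP\big[e^{C_2n-I};\text{ real}\big],
\]
where $C_2\ge1$ does not depend on $u$. The sum over markings in the last factor is at most
\[
\sum_{i<l}e^{C_2(n_i+n_l)-(l-i-1)}\le C\sum_ie^{2C_2n_i}.
\]
If $\xi_i\in[k,k+1)$, then $n_i\le6\sum_lw_lM_{k+l}$, where $w_l\propto e^{-|l|}$ are probability weights on $\mathbb Z$. By convexity, with $B=12C_2+1$,
\[
\sum_ie^{2C_2n_i}\le\sum_{k,l}w_lM_ke^{12C_2M_{k+l}}\le2Z .\qedhere
\]
\end{proof}

\begin{cor}\label{Zb}
We have $\E Z\le Ne^{C\chi}$, and \eqref{m3} holds.
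\end{cor}

\begin{proof}
If $M_k\ge3$, two of the eigenvalues counted by $M_k$ form a state with $s\le1$ and $M\ge M_k-2$. Taking $u=\max(u_0,4B)$ therefore gives
\[
\E\Big[\sum_{k:M_k\ge3}e^{2BM_k};\cB\Big]\le e^{C_3\chi}\,\E Z .
\]
On $\cB$, the terms of $Z$ with $M_k>3+C_3\chi$ thus contribute at most $\frac12\E Z$ to $\E Z$. The other terms sum to at most $Ne^{C\chi}$. Since $Z\le Ne^{BN}$ always, the complement of $\cB$ contributes at most $Ne^{BN-bNm}\le N$. The first claim follows.

For \eqref{m3} take $u=m/(2\Lambda)$. If $u<u_0$ the bound is trivial. Otherwise $\chi\le2$, and the exponent in Proposition \ref{rep} is
\[
C\chi-\frac m{4\Lambda}\big(1-O(N^{-2})\big)\le C-\frac m{4\Lambda+1}.
\]
Finally, $\E J\le\PP(s\le1,\cB)+Ne^{-bNm}$.
\end{proof}

\subsection{The lower bound on $p$}

We make the complex pairs real one at a time. Define
\[
H=B_1\sum_{i\text{ non-real}}\ \sum_{l\ne i}w_l\,e^{-|\xi_i-\xi_l|},\qquad F_j=\E[e^{-H};J=j],
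\]
where now $w_l=1$ for a real eigenvalue and $w_l=e^6$ for a non-real one.

Start from a complex state $\omega$ in $\cB$. Apply in turn \eqref{toreal}, Proposition \ref{conv}(ii) with $u_{1,2}=\pm2$, and Proposition \ref{conv}(i). At a total cost $e^{C(\chi+n(\omega))}$ we reach real states $\omega'$ with $1\le s\le3$, whose marked log-moduli have moved by at most $6$. The choice of $w_l$ ensures that $H(\omega')\le H(\omega)-B_1n(\omega)$. For large $B_1$ this absorbs the dependence of the cost on $n$. Integrating by means of Proposition \ref{rot}(a) and \eqref{Sint}, we obtain
\[
jF_j\le e^{C\chi}\,\PP\big[e^{-H-n};\text{ real},\ s\le3,\ J=j-1\big]+je^{-bNm}.
\]
The sum of $e^{-n}$ over markings with $s\le3$ is at most $\sum_ie^6n_ie^{1-n_i}\le CN$. Hence
\[
F_j\le j^{-1}Ne^{C_4\chi}F_{j-1}+e^{-bNm}.
\]
Put $\epsilon=e^{-C_4\chi-m/N}$. Since $F_0=p$, iteration and Jensen's inequality give
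\[
\exp\big(-\log(1/\epsilon)\,\E J-\E H\big)\le\sum_j\epsilon^jF_j\le\exp(Ne^{-m/N})\,(p+Ne^{-bNm}).
\]

By Corollary \ref{Zb} and concavity of the logarithm, $\E H\le C\,\E\sum n_i\le CN\chi$. For $m\ge N$ we also have $\E\sum n_i^2\le CN$, so the Cauchy--Schwarz inequality and \eqref{m3} give $\E H\le CNe^{-cm/N}$. Therefore
\[
p\ge e^{-V}-Ne^{-bNm},\qquad V=\begin{cases}CN^2/m,&m\le N,\\ CNe^{-cm/N},&m\ge N.\end{cases}
\]
When $m$ exceeds a large multiple of $\sqrt N$, the right side is at least $e^{-2V}$. This proves the right-hand inequalities in \eqref{m1} and \eqref{m2}.

\subsection{Crowded spectra}

For the upper bound on $p$ we compare successive values of $\pi_j=\Pr(J\le j)$. Given $y>0$, a \emph{box} consists of the real eigenvalues of a given sign with log-modulus in a given interval $[ky,(k+1)y)$. Given $D$, a box and its eigenvalues are \emph{crowded} if it has at least $D$ members. Let $\mathcal D$ be the event that at least $N/10$ eigenvalues are crowded. A crowded pair gains weight by leaving the real line, as the next result shows.

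\begin{prop}\label{dense}
Fix $c_0>0$. There are $y,\gamma\in(0,\frac1{100})$ and $D_0\ge32$ such that, for $D\ge\max(D_0,c_0yN/m)$ and $j\le\gamma N$,
\[
\Pr(\cB\cap\mathcal D\cap\{J\le j\})\le e^{-D/16}\,\pi_{j+1}.
\]
\end{prop}

\begin{proof}
We choose small $\eta$, $y$ and $\gamma$, in this order. In this proof $C$ does not depend on them. Let $\omega$ be a state in $\cB$ whose marked pair lies in one box, of size $D_\omega\ge D$. We treat a positive pair; the negative case follows on changing the sign of $X_1$.

Take $z$ from Proposition \ref{rot}(d), and $v$ uniform on $[1,2]$. Let $\theta$ be either $rzv$ (the \emph{near} choice) or $-rzv/\eta$ (the \emph{far} choice), with probabilities making $\E\tan\theta=0$. The far choice has probability at most $2\eta$. With $v'$ independent and uniform on $[-1,1]$, put
\[
\zeta=(1+yv'/m)(1+i\tan\theta),\qquad\Delta=m\log|\zeta|,\qquad\epsilon_1=\frac{Cy^2}{\eta^2m}.
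\]
Then $\E\zeta=1$, and the error in \eqref{jensen} is at most $CN\epsilon_1$. Given $\theta$, the variable $\Delta$ lies in $[-2y,2y]$, has density at most $1/y$, and has mean of size at most $\epsilon_1$.

Write $\lambda_l=e^{x+w_l}$ and $t_l=\operatorname{Re}w_l$. Then
\[
\log W=(N-2)x+\sum_lx_l+\sum_l\log|2\cosh w_l-\tau| .
\]
Passing to $\omega\cdot\zeta$ replaces $(x,w_l,\tau)$ by $(x+\Delta,w_l-\Delta,\tau')$, where $\tau'=\tau(\theta)$. We bound the mean over $\Delta$ of the change in one term of the last sum. Errors $\epsilon_1+Cy^2e^{-|t|}$, which come from the mean of $\Delta$, are omitted from the list. Put $k(t)=2\cosh t-2$, so that $(\log k)''=-2/k$.

\emph{Positive $\lambda$, near choice.} The new factor is at least $k(t-\Delta)+200y^2$. If $|t|\le4y$, the old factor is at most $17y^2$, so the term gains at least $2$. If $|t|>4y$, the old factor is at most $k(t)$, and $k(t)/5\le k(t-\Delta)\le3k(t)$. With $a=y^2/k(t)\le1/16$, Taylor's theorem bounds the change from below by $\log(1+200a/3)-20a\ge0$.

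\emph{Positive $\lambda$, far choice.} For $|t|\ge Cy/\sqrt\eta$, the same expansion and $\tau'\le2+Cy^2/\eta$ show that the loss is at most $Cy^2/(\eta t^2)$. For smaller $|t|$ we use the following bound. For any complex $w$ with $|\operatorname{Re}w|\le1$, factorising the quadratic in $e^{w-\Delta}$ and using the density bound for $\Delta$ gives
\begin{equation}\label{avg}
\E\log|2\cosh(w-\Delta)-\tau'|\ge2\log y-C .
\end{equation}
As the old factor is at most $Cy^2/\eta$, the loss is at most $C\log(1/\eta)$.

\emph{Negative $\lambda$.} The factor is $2\cosh t+\tau$, and the loss is at most $Cy^2\eta^{-2}e^{-|t|}$.

\emph{Non-real $\lambda$.} The loss is at most $C\log(1/y)e^{-|t|}$. For $|t|\le1$ this follows from \eqref{avg}. For $|t|>1$ the term equals $|t|+O(e^{-|t|})$ before, and $|t-\Delta|+O(e^{-|t|})$ after.

Set
\[
\psi(t)=C\eta\log(1/\eta)\min\Big(1,\frac{y^2}{\eta t^2}\Big)+\frac{Cy^2}{\eta^2}e^{-|t|}.
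\]
Define the \emph{loss} $\ell$ of a box as the supremum, over $x$ in its interval, of
\[
\sum_{i=1}^N\psi(\xi_i-x)+C\log(1/y)\sum_{i\text{ non-real}}e^{-|\xi_i-x|}.
\]
The near choice has probability at least $\frac12$, so we have shown that
\begin{equation}\label{gain}
\E\log(\rho W)(\omega\cdot\zeta)-\log(\rho W)(\omega)\ge D_\omega-2-\ell-CN\epsilon_1 .
\end{equation}
When $J\le\gamma N$, the losses of all boxes sum to at most
\[
CN\big(\sqrt\eta\log(1/\eta)+y/\eta^2+\gamma y^{-1}\log(1/y)\big).
\]
Choose the parameters so that this is at most $N/80$, and so that $CN\epsilon_1\le c_0yN/(4m)$. Boxes whose loss exceeds a quarter of their size then hold at most $N/20$ eigenvalues in all. Hence, on the event in the statement, there are at least $N/20$ markings inside crowded boxes with $\ell\le D_\omega/4$. For each of them \eqref{gain} gives
\[
(\rho W)(\omega)\le e^{-D_\omega/4}\,\E(\rho W)(\omega\cdot\zeta).
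\]

Let $\nu$ be the number of log-moduli of $\omega\cdot\zeta$ within $\frac12$ of its larger marked one. This count includes both marked eigenvalues. Since $\psi\ge cy^2$ on $[-1,1]$, we have $\nu\le C'D_\omega$, where $C'$ may depend on $\eta$ and $y$. So $e^{-D_\omega/4}\le C'e^{-D/8}/\nu$. In any one spectrum, the sum of $1/\nu$ over such markings is at most $N$. The new state has $J\le j+1$, and $\theta$ has density at most $C'/r$ and size at most $C'r$. Proposition \ref{rot}(a) now yields
\[
\frac N{20}\Pr(\cB\cap\mathcal D\cap\{J\le j\})\le C'e^{-D/8}N\pi_{j+1}.
\]
It remains to take $D_0$ large.
\end{proof}

\subsection{Sparse spectra}

Without crowding, a real pair must first be brought together before it can leave the real line.

\begin{prop}\label{sparse}
Fix $\eta\in(0,\frac1{10})$ and $A\ge1$. Let $m\ge N/A$, $S_0(\eta)\le S\le Am/N$ and $n_0,R\ge1$. Let $\cS$ be the set of real states in $\cB$ with $J\le j$, $s\le S$, and $n(\xi)\le n_0$ whenever $|\xi-x|\le3S$. Then
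\[
\PP(\cS)\le e^{2n_0}\QQ'[e^s;\cS]\le e^{Cn_0}S^2\Big(\frac{N\pi_{j+1}}R+R^Ce^{(1+4\eta)\Lambda S^2/m}\,\E[J;J\le j+1]\Big).
\]
\end{prop}

\begin{proof}
The first inequality is $\rho W\le e^nq$. Let $\mathcal T$ be the set of states with $J\le j+1$, $G\le4K^2$, $s\le2S$, and $n(\xi)\le n_0$ on $[x-s,x+s]$. Such a state has at most $Cn_0S$ of the $x_l$ in $[x-s,x+s]$, and this remains true after the dilation in Proposition \ref{conv}(i). A spectrum has at most $CNn_0S$ markings with this property. So, with $\mathcal T_c$ the complex part of $\mathcal T$,
\begin{equation}\label{T}
\QQ(\mathcal T)\le e^{Cn_0}SN\pi_{j+1},\qquad\QQ(\mathcal T_c)\le e^{Cn_0}\,\E[J;J\le j+1].
\end{equation}
Let $\cS_0$ be the set of real states with $J\le j$, $G\le2K^2$, $s\le1$, and $n(\xi)\le n_0$ for $|\xi-x|\le2S$.

\emph{Closing the gap.} Let $\omega\in\cS$ have $s\in[k,k+1)$, with $k\ge1$ an integer. Apply Proposition \ref{conv}(ii) with $u_1=-k$ and $u_2=\eta k$. The two images lie in $\cS_0$ and $\mathcal T$ respectively, and
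\[
\beta:=\frac{\alpha_2}{\alpha_1}=\frac{\tanh(k/m)}{\tanh(\eta k/m)}\in\Big[\frac{1-k^2/m^2}\eta,\ \frac1\eta\Big].
\]
Writing $q_i=e^{-3\delta(u_i)}q(S_{u_i}\omega)$, we get
\[
q_1q_2^\beta\ge q^{1+\beta}\exp\big(-(1+\eta)\Lambda m\sinh^2(k/m)\big).
\]
Consider separately the cases $q_2>Re^{-\eta k}q$ and $q_2\le Re^{-\eta k}q$. Since $k/m\le A/N$, in both cases
\[
e^kq\le R^{-1}e^{(1+\eta)k}q_2+R^{1/\eta}E\,q_1,\qquad E=e^{(1+2\eta)\Lambda S^2/m}.
\]
The second image has $\sinh s\ge ce^{(1+\eta)k}$. Integrate using \eqref{Sint} and sum over $k$. States with $s<1$ already lie in $\cS_0$. Thus
\begin{equation}\label{s1}
\QQ'[e^s;\cS]\le CS\big(R^{-1}\QQ(\mathcal T)+R^{1/\eta}E\,\QQ'(\cS_0)\big).
\end{equation}

\emph{Leaving the real line.} For $\omega\in\cS_0$ take $\theta_1$ uniform on the interval of Proposition \ref{rot}(b). Take $\theta_2$ of the opposite sign, with $|\theta_2|$ uniform on $[Cr/\eta,2Cr/\eta]$. If $S_0(\eta)$ is large, then $R_{\theta_1}\omega\in\mathcal T_c$ and $R_{\theta_2}\omega\in\mathcal T$. The weights in Proposition \ref{conv}(iii) satisfy $\alpha_2/\alpha_1\le\eta$. The same division into two cases gives, for any $R'\ge1$,
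\[
q(\omega)\le q(R_{\theta_2}\omega)/R'+e^{Cn_0}(R')^\eta\,q(R_{\theta_1}\omega).
\]
By Proposition \ref{rot}(a),
\[
\QQ'(\cS_0)\le e^{Cn_0}\big(\QQ(\mathcal T)/R'+(R')^\eta\,\QQ(\mathcal T_c)\big).
\]
Take $R'=R^{1+1/\eta}E$, and combine with \eqref{T} and \eqref{s1}.
\end{proof}

\subsection{The upper bound on $p$}

We first bound the range of the spectrum. Let $f$ be a probability density on $\mathbb R^k$ with $\log f+\frac12\kappa N|z|^2$ convex. Integrating the lower bound given by a supporting hyperplane shows that $f\le(\kappa N/2\pi)^{k/2}$. By (A), this applies to the component of a row of $X_t$ orthogonal to the $N-k$ preceding rows, conditionally on everything else. The length $d$ of that component therefore has conditional moment $\E d^{-1/2}\le C(N/k)^{1/4}$. Multiplying over rows and factors gives
\begin{equation}\label{det}
\E|\det P_m|^{-1/2}\le C^{Nm}.
\end{equation}
So $\sum_i\xi_i\ge-CNm$ except with probability $e^{-bNm}$. On $\cB$ we also have $\xi_1\le m\log K$. Hence, for a suitable $C_0$, the event
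\[
\mathcal C=\cB\cap\big\{|\xi_i|\le C_0m\text{ for at least }9N/10\text{ indices }i\big\}
\]
fails with probability at most $2e^{-bNm}$. Apply Proposition \ref{dense} with $c_0=1/(10C_0)$ and $D=\max(D_0,c_0yN/m)$.

\emph{Case 1: $c_0yN/m\ge D_0$.} At most $5C_0m/y$ boxes meet $[-C_0m,C_0m]$. Those which are not crowded hold at most $N/2$ eigenvalues. So $\mathcal C\cap\{J\le\gamma N\}\subset\mathcal D$, and
\[
\pi_j\le e^{-D/16}\pi_{j+1}+2e^{-bNm}\qquad(j\le\gamma N).
\]
Iterating gives $p\le e^{-\gamma ND/16}+4e^{-bNm}\le e^{-cN^2/m}$.

\emph{Case 2: $c_0yN/m<D_0$.} Now $m\ge cN$ and $D=D_0$. Take $\eta=1/20$ and $S=S_0(\eta)+20C_0m/N$. On $(\mathcal C\cap\{J\le\gamma N\})\setminus\mathcal D$ there are at least $3N/4$ uncrowded real eigenvalues with $|\xi_i|\le C_0m$. A unit interval contains at most $C$ of their log-moduli. So the sum over these $i$ of
\begin{equation}\label{loc}
\sum_l e^{-(|\xi_l-\xi_i|-4S)_+}
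\end{equation}
is at most $CNS$, and for at least $N/2$ of them \eqref{loc} is at most $n_0=CS$. Among the latter, pair each eigenvalue with the next one of the same sign. The gaps sum to at most $4C_0m$, so at most $N/10$ exceed $2S$. If $J\le j$, at least $N/4$ of these markings therefore belong to $\cS$.

Apply Proposition \ref{sparse} with $R=32e^{Cn_0}S^2$, and Proposition \ref{dense} on $\mathcal D$. For a suitable $j_*=cNe^{-Cm/N}\le\gamma N$, this gives
\[
\pi_j\le\frac38\,\pi_{j+1}+\frac{\E[J;J\le j+1]}{8j_*}+2e^{-bNm}\qquad(j\le\gamma N).
\]
If $j_*\ge1$, then $\pi_j\le\frac12\pi_{j+1}+2e^{-bNm}$ for $j+1\le j_*$, so $p\le2^{-\lfloor j_*\rfloor}+4e^{-bNm}$. If $j_*<1$, the case $j=0$ shows that either $p\le\frac12$ or $1-p\ge j_*/2$. In all cases $-\log p\ge cj_*$.

For $cN\le m\le N$ this bound has order $N^2/m$. Together with Case 1 it proves the left-hand inequalities in \eqref{m1} and \eqref{m2}, and completes the proof of Theorem \ref{main}. \hfill$\square$

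\section{Some special cases}\label{S4}

\subsection*{$\bullet$ Independent entries}

Let all entries of the matrices $\sqrt N X_t$ be independent, centred and uniformly subgaussian, with densities $e^{-v}$ satisfying $v''\le\kappa$. Then (A) holds. The usual net argument gives $\E e^{cN\|X_t\|^2}\le e^{CN}$, and Markov's inequality gives (B). Thus Theorem \ref{main} applies, and the effect observed in \cite{La,HJL} takes place at $m$ of order $N\log N$ for all such laws.

For standard Gaussian entries one can take $\kappa=1$ and any $K>2$. With $m=\alpha N$, the exponent in \eqref{m3} is then close to $\alpha/20$, against the exact $\alpha/8$ of \cite{AB}. So the constant is not sharp for this ensemble.

\subsection*{$\bullet$ Arbitrary contractions with Gaussian noise}

Let
\begin{equation}\label{noise}
X_t=A_t+\sigma G_t/\sqrt N,\qquad\|A_t\|\le1 .
\end{equation}
Here $(A_1,\dots,A_m)$ has any joint law, and the $G_t$ are standard Gaussian matrices, independent of each other and of the $A_t$. For example, the $A_t$ may be deterministic, or all equal, or the truncated orthogonal matrices of \cite{FK}.

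The function $\rho\exp(N\sum_t\|X_t\|_F^2/2\sigma^2)$ is a Laplace transform of a positive measure, and so is log-convex. Thus (A) holds with $\kappa=\sigma^{-2}$. The function $(\sum_t\|G_t\|^2)^{1/2}$ is $1$-Lipschitz with mean at most $\sqrt{5Nm}$. Gaussian concentration then gives (B) with $K=1+3\sigma$ and $b=\frac14$. Theorem \ref{main} applies with constants depending on $\sigma$ alone, and
\[
\Lambda=\big((1+3\sigma)^2+\sigma^2\big)N/\sigma^2 .
\]

\subsection*{$\bullet$ Weak noise}

For small $\sigma$ the constant $4$ in \eqref{m3} cannot be improved.

\begin{prop}
For each $\epsilon\in(0,1)$ there is $\sigma_0>0$ such that the following holds for the ensemble \eqref{noise}, with $\sigma<\sigma_0$ fixed and $N\to\infty$.

\smallskip
\noindent{\rm(i)} If $m\ge(4+\epsilon)\sigma^{-2}N\log N$, then $p\to1$, uniformly in the choice of the $A_t$.

\smallskip
\noindent{\rm(ii)} If the $A_t$ are independent Haar orthogonal matrices and $N\le m\le(4-\epsilon)\sigma^{-2}N\log N$, then $p\to0$.
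\end{prop}

\begin{proof}
Part (i) is \eqref{m3}. For (ii), Theorem \ref{main} allows us to assume $m\ge cN\log N$. Fix a small $\eta$ and put $S=(1+\eta)\sigma^2m/(2N)$.

Since $\E\|P_m\|_F^2=N(1+\sigma^2)^m$, with probability $1-o(1)$ we have $\xi_1\le\sigma^2m/2+\log N$. Next, for $\sigma<\frac13$,
\[
\E\big|\log|\det(I+\sigma G_1/\sqrt N)|\big|=o(N).
\]
On the event $\|G_1\|\le3\sqrt N$ this follows by expanding the logarithm, because $\E|\operatorname{tr}(G_1/\sqrt N)^k|=o(N)$ for each $k\ge1$. The complementary event has exponentially small probability, and the logarithm has second moment $O(N^2)$ by \eqref{det} with $m=1$. Hence, with probability $1-o(1)$, $\sum_i\xi_i\ge-o(Nm)$ and
\[
\sum_{i=1}^{N-1}(N-i)(\xi_i-\xi_{i+1})=\sum_{i=1}^N(\xi_1-\xi_i)\le(\sigma^2/2+o(1))Nm .
\]
This forces at least $\eta N/4$ of the gaps $\xi_i-\xi_{i+1}$ to be at most $2S$.

By Proposition \ref{rep} with $u=m/(2\Lambda)$ and Corollary \ref{Zb}, with probability $1-o(1)$ at most $N^{1-c}$ eigenvalues lie in unit intervals with $M_k\ge3$. For all but $o(N)$ of the other indices $i$, these eigenvalues contribute at most $1$ to \eqref{loc}. The remaining eigenvalues contribute $O(1)$ to every $n(\xi)$. So on the event $J=0$, outside a set of probability $o(1)$, at least $\eta N/8$ adjacent pairs satisfy the conditions defining $\cS$ with $j=0$ and $n_0=O(1)$, except that their signs may differ.

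For a pair of opposite signs, multiply $X_m$ on the left by the reflection in the hyperplane orthogonal to the eigenvector of $\mu_1$. In triangular coordinates this negates one row. It preserves $\rho$, all norms and all moduli, and changes the sign of $\mu_1$ only. Such a pair has $|\mu_1-\mu_2|=2e^x\cosh s$. By Proposition \ref{jac}, the expected number of these pairs is therefore also at most $e^{2n_0}\QQ'[e^s;\cS]$.

For small $\eta$ and $\sigma$,
\[
(1+4\eta)\frac{\Lambda S^2}m=(1+4\eta)(1+\eta)^2\big((1+3\sigma)^2+\sigma^2\big)\frac{\sigma^2m}{4N}\le(1-\epsilon/8)\log N .
\]
Proposition \ref{sparse} now gives
\[
\frac{\eta N}8\,(p-o(1))\le C(\log N)^2\big(N/R+R^CN^{1-\epsilon/8}\big).
\]
Taking $R=(\log N)^3$ shows that $p\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARRS} K. Adhikari, N. K. Reddy, T. R. Reddy and K. Saha, \emph{Determinantal point processes in the plane from products of random matrices}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{52} (2016), 16--46.

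\bibitem{AB} G. Akemann and S.-S. Byun, \emph{The product of $m$ real $N\times N$ Ginibre matrices: real eigenvalues in the critical regime $m=O(N)$}, arXiv:2201.07668.

\bibitem{AFGQ} J. Atnip, G. Froyland, C. Gonz\'alez-Tokman and A. Quas, \emph{Universal gap growth for Lyapunov exponents of perturbed matrix products}, arXiv:2312.03181.

\bibitem{AvB} A. Avila and J. Bochi, \emph{A formula with some applications to the theory of Lyapunov exponents}, Israel J. Math. \textbf{131} (2002), 125--137.

\bibitem{BDQ} S. Bednarski, J. DeWitt and A. Quas, \emph{Effective gaps between singular values of non-stationary matrix products subject to non-degenerate noise}, arXiv:2507.04058.

\bibitem{Ed} A. Edelman, \emph{The probability that a random real Gaussian matrix has $k$ real eigenvalues, related distributions, and the circular law}, J. Multivariate Anal. \textbf{60} (1997), 203--232.

\bibitem{Fo} P. J. Forrester, \emph{Probability of all eigenvalues real for products of standard Gaussian matrices}, J. Phys. A \textbf{47} (2014), 065202.

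\bibitem{FK} P. J. Forrester and S. Kumar, \emph{The probability that all eigenvalues are real for products of truncated real orthogonal random matrices}, arXiv:1606.03670.

\bibitem{GM} I. Ya. Gol'dsheid and G. A. Margulis, \emph{Lyapunov indices of a product of random matrices}, Russian Math. Surveys \textbf{44} (1989), no.~5, 11--71.

\bibitem{GR} Y. Guivarc'h and A. Raugi, \emph{Fronti\`ere de Furstenberg, propri\'et\'es de contraction et th\'eor\`emes de convergence}, Z. Wahrsch. Verw. Gebiete \textbf{69} (1985), 187--242.

\bibitem{HJL} S. Hameed, K. Jain and A. Lakshminarayan, \emph{Real eigenvalues of non-Gaussian random matrices and their products}, J. Phys. A \textbf{48} (2015), 385204.

\bibitem{He} M. R. Herman, \emph{Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension 2}, Comment. Math. Helv. \textbf{58} (1983), 453--502.

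\bibitem{La} A. Lakshminarayan, \emph{On the number of real eigenvalues of products of random matrices and an application to quantum entanglement}, J. Phys. A \textbf{46} (2013), 152003.

\bibitem{LMS} A. Little, F. Mezzadri and N. Simm, \emph{On the number of real eigenvalues of a product of truncated orthogonal random matrices}, arXiv:2102.08842.

\bibitem{NKR} N. K. Reddy, \emph{Equality of Lyapunov and stability exponents for products of isotropic random matrices}, arXiv:1601.02888.

\bibitem{TRR} T. R. Reddy, \emph{Probability that product of real random matrices have all eigenvalues real tend to 1}, arXiv:1606.07581.

\bibitem{Si} N. Simm, \emph{On the real spectrum of a product of Gaussian random matrices}, arXiv:1701.09176.

\end{thebibliography}

\end{document}
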